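# Stable rank of integral extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a commutative ring integral over a subring $R$. We determine whether the Bass stable rank of $S$ can be bounded in terms of that of $R$. If the residue field extensions are separable, for instance if $R$ contains $\mathbb Q$, then $\operatorname{sr}(S)\le \operatorname{sr}(R)+1$, and this bound is attained for every finite value of $\operatorname{sr}(R)$. Under the same hypothesis, finitely generated projective $S$-modules of rank at least $\operatorname{sr}(R)$ are cancellative. No assumption on dimension or chain conditions is made. Without a hypothesis on the residue fields there is no bound at all: in every prime characteristic, some ring of stable rank one has a purely inseparable extension of infinite stable rank.

## Introduction

H. Bass [2] introduced the stable range conditions and showed that they follow from a bound on dimension. If $R$ is a commutative noetherian ring of dimension $\delta$, then its stable rank $\operatorname{sr}(R)$ is at most $\delta+1$, and finitely generated projective $R$-modules of rank at least $\delta+1$ are cancellative. Heitmann [10] proved the first estimate without the noetherian hypothesis. Krull dimension is unchanged by integral extensions, so that estimate also holds for every commutative ring $S$ integral over $R$. However, the stable rank may be far smaller than the dimension, and rings of stable rank one may be infinite dimensional. This leaves the problem of whether $\operatorname{sr}(S)$ is controlled by $\operatorname{sr}(R)$ itself.

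The positive results known to us all use additional structure. Goodearl and Warfield [9] obtained stable rank one for module-finite algebras over rings that are von Neumann regular modulo the radical. Estes and Guralnick [8] treated local-global rings, in which every polynomial that represents a unit locally represents one globally. For commutative Banach algebras, Dawson and Feinstein [6] showed that topological stable rank one passes to integral extensions, and Tsai and Wong [19] studied higher ranks. For an inclusion $B\subseteq A$ of unital C\*-algebras in which $A$ has $m$ generators as a $B$-module, Jeong, Osaka, Phillips and Teruya [11] proved that $\operatorname{sr}(A)\le \operatorname{sr}(B)+m-1$. For general commutative rings, we know of neither an earlier bound nor an example excluding one, even when $\operatorname{sr}(R)=1$.

We show that the answer depends on inseparability. If every finite subextension of every residue field extension of $S$ over $R$ has $r$ generators, where $r\ge1$, then
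$$\operatorname{sr}(S)\le \operatorname{sr}(R)+r$$
(Theorem 7). In particular, $\operatorname{sr}(S)\le\operatorname{sr}(R)+1$ for all integral extensions of $\mathbb Q$-algebras, whatever their degree. Equality occurs for quadratic extensions, at every finite value of $\operatorname{sr}(R)$ (Theorem 9). In characteristic $p$, finite extensions of regular noetherian domains of stable rank one can have arbitrarily large stable rank, and integral extensions of rings of stable rank one can have infinite stable rank (Theorem 10).

We also prove that projective $S$-modules of rank at least $\operatorname{sr}(R)+r-1$ are cancellative (Theorem 8). For $S=R$, this replaces $\delta+1$ by $\operatorname{sr}(R)$ in Bass's cancellation theorem, without assuming that the module has a free summand. The closest earlier result is that of Dhorajia and Keshari [7], which concerns modules whose rank equals the dimension of a noetherian ring.

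The upper bounds are first proved for algebras with one generator. For rows of length at least three we use the degree reduction technique of Roitman [15], with a stable rank hypothesis in place of his bound on dimension. For rows of length two we pass to rectangular matrices, using a form of the stable rank one condition for skew corners of Ara and Goodearl [1]. A maximal counterexample argument then moves an arbitrary row into a subalgebra with few generators. The examples in characteristic $p$ rest on a reciprocity law, a tool that Suslin [18] used to bound the stable rank of polynomial rings from below.

## Unimodular rows and monogenic algebras

All rings and algebras below are commutative and unital.

**Definition.** A row in $A^n$ is *unimodular* if its entries generate the unit ideal. The set of such rows is $\operatorname{Um}_n(A)$. The *stable rank* $\operatorname{sr}(A)$ is the smallest $n\ge1$ with the following property: whenever $(a_1,\dots,a_n,b)$ is unimodular, so is $(a_1+bt_1,\dots,a_n+bt_n)$ for suitable $t_i\in A$. If there is no such $n$, then $\operatorname{sr}(A)=\infty$.

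By [20, Theorem 1], this property then holds for all larger $n$. We use it in the following form.

> **(SR)** If $m\ge \operatorname{sr}(A)$ and $I$ is an ideal of $A$, then any row in $A^m$ that is unimodular modulo $I$ can be made unimodular by adding elements of $I$ to its entries.

Let $E_n(A)$ be the group generated by the elementary matrices, acting on rows from the right, and put $e_1=(1,0,\dots,0)$. For rows of length two we need a larger group.

**Definition.** Let $S$ be an $R$-algebra. For $n\ge3$, put $G_n(S)=E_n(S)$. Let $G_2(S)$ be the subgroup of $SL_2(S)$ generated by all matrices $g(\theta)$ with $g\in SL_2(R[x])$ and $\theta\in S$. A row in $S^n$, where $n\ge2$, is *trivial* if it lies in $e_1G_n(S)$.

Note that $G_2(S)\supseteq E_2(S)$, so a row with a unit entry is always trivial. An $R$-algebra homomorphism $S\to S'$ maps $G_n(S)$ into $G_n(S')$. If the homomorphism is surjective, so is the induced map of groups.

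**Lemma 1.** *Let $S$ be an $R$-algebra and $n\ge2$. If all rows in $\operatorname{Um}_n(S/I)$ are trivial for every ideal $I$, then $\operatorname{sr}(S)\le n$.*

*Proof.* Let $(c,b)$ be unimodular, with $c\in S^n$. Since $G_n(S)$ maps onto $G_n(S/bS)$, there is $g\in G_n(S)$ with $c\equiv e_1g \pmod{bS}$. The row $e_1g$ is unimodular. ∎

The next lemma is due to Suslin (see [13, Chapter III]).

**Lemma 2.** *Let $\mathfrak a$ be an ideal of $R[x]$ containing a monic polynomial $f$ of degree $k\ge1$. Suppose that the coefficients of the polynomials of degree less than $k$ in $\mathfrak a$ generate $R$. Then $\mathfrak a$ contains a monic polynomial of degree $k-1$.*

*Proof.* Let $V$ be the set of polynomials of degree less than $k$ in $\mathfrak a$, and let $L$ be the ideal formed by their coefficients of $x^{k-1}$. If $g=\sum g_ix^i\in V$, then $xg-g_{k-1}f\in V$, and this polynomial is congruent to $xg$ modulo $L$. Iterating shows that $g_{k-1},g_{k-2},\dots,g_0\in L$. Hence $L=R$. ∎

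**Lemma 3.** *Let $T=R[\theta]$ be an $R$-algebra with $\theta$ integral over $R$. If $n\ge 3$ and $n\ge\operatorname{sr}(R)+1$, then every row in $\operatorname{Um}_n(T)$ is trivial.*

*Proof.* Write $T=P/J$, where $P=R[x]$. Since $J$ contains a monic polynomial, every element of $T$ has a monic representative. Fix an orbit of $E_n(T)$ in $\operatorname{Um}_n(T)$. Among the rows $(c_1,\dots,c_n)\in P^n$ that represent members of this orbit and have $c_1$ monic, choose one with $k=\deg c_1$ minimal. We must show that $k=0$. Suppose that $k\ge 1$. Subtracting multiples of $c_1$, we may assume that $\deg c_i<k$ for $i\ge2$.

If $k=1$, put $\mathfrak j=(c_1P+J)\cap R$. Then $R/\mathfrak j\cong P/(c_1P+J)$, so the row $(c_2,\dots,c_n)\in R^{n-1}$ is unimodular modulo $\mathfrak j$. By (SR), adding elements of $\mathfrak j$ makes it unimodular. Modulo $J$, these additions are elementary operations. Further elementary operations now replace $c_1$ by $1$, contradicting minimality.

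If $k\ge2$, put $\mathfrak a=c_1P+c_nP+J$ and $\mathfrak j=\mathfrak a\cap R$. We claim that $\mathfrak j$ and the coefficients of $c_2,\dots,c_{n-1}$ together generate $R$. Otherwise they all lie in a maximal ideal $\mathfrak m$. The extension $R/\mathfrak j\subseteq P/\mathfrak a$ is integral, so some prime ideal of $P$ contains both $\mathfrak a$ and $\mathfrak m$. This prime contains $J$ and every $c_i$, which is impossible.

The number of these coefficients is
$$k(n-2)\ge 2(n-2)\ge n-1\ge\operatorname{sr}(R).$$
By (SR), we may add elements of $\mathfrak j$ to them so that they generate $R$. This changes $c_2,\dots,c_{n-1}$ by elements of $\mathfrak a$, so we remain in the same orbit.

By Lemma 2, the ideal generated by $c_1,\dots,c_{n-1}$ now contains a monic polynomial $u$ of degree $k-1$. If $\gamma$ is the coefficient of $x^{k-1}$ in $c_n$, then $c_n+(1-\gamma)u$ is monic of degree $k-1$. Elementary operations put this polynomial in the last position and then in the first, again contradicting minimality. ∎

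This proof needs a third entry in the row. For pairs, we use the following version, for a single matrix, of the stable rank one condition in [1].

**Definition.** An $m\times n$ matrix $M$ over a ring $P$, viewed as a map $P^n\to P^m$ on columns, is *flexible* if the following holds: for each submodule $D\subseteq P^m$ with $MP^n+D=P^m$, there is a matrix $\Delta$ with columns in $D$ such that $M+\Delta$ is surjective.

Surjective matrices are flexible. Part (b) of the next lemma is the counterpart of [1, Lemma 4 and Proposition 6].

**Lemma 4.** *Let $M$ be an $m\times n$ matrix over $P$.*

(a) *If $M$ is flexible and $U,V$ are invertible, then $UMV$ is flexible.*

(b) *$M$ is flexible if and only if $\operatorname{diag}(1,M)$ is flexible.*

*Proof.* (a) If $\Delta$ works for $M$ and $U^{-1}D$, then $U\Delta V$ works for $UMV$ and $D$.

(b) Suppose that $M$ is flexible, and let $D'\subseteq P\oplus P^m$ be given for $\operatorname{diag}(1,M)$. Let $D$ be its projection to $P^m$. Choose $\Delta$ for $M$ and $D$, and lift its columns to $D'$. The resulting matrix
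$$\begin{pmatrix}1&*\\0&M+\Delta\end{pmatrix}$$
is surjective.

Conversely, suppose that $\operatorname{diag}(1,M)$ is flexible, and let $D$ be given for $M$. The submodule $0\oplus D$ yields a surjective matrix
$$\begin{pmatrix}1&0\\ *&M+\Delta\end{pmatrix}$$
in which $\Delta$ has columns in $D$. Then $M+\Delta$ is surjective. ∎

The elimination step in the next proof is the one used for pole assignment in linear systems over rings [5].

**Lemma 5.** *Suppose that $\operatorname{sr}(R)=1$, and let $T=R[\theta]$ with $\theta$ integral over $R$. Then every row in $\operatorname{Um}_2(T)$ is trivial.*

*Proof.* Put $P=R[x]$. We first show, by induction on $k\ge1$, that
$$M=(xI-\Theta\mid\beta)$$
is flexible for all $\Theta\in M_k(R)$ and all columns $\beta\in P^k$. Since $P^k=(xI-\Theta)P^k+R^k$, a column operation allows us to assume that $\beta\in R^k$.

Let $MP^{k+1}+D=P^k$, and set
$$N=P^k/\bigl((xI-\Theta)P^k+D\bigr),\qquad \mathfrak j=\operatorname{Ann}_R(N).$$
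The module $N$ is finitely generated over $R$, and it is generated over $P$ by the image of $\beta$. If a maximal ideal $\mathfrak m$ of $R$ contains the entries of $\beta$, then $N=\mathfrak mN$, and so $\mathfrak j\not\subseteq\mathfrak m$ by Nakayama's lemma. Thus $\beta$ is unimodular modulo $\mathfrak j$.

By (SR), there is $w\in\mathfrak jR^k$ with $\beta+w$ unimodular. Since $w$ vanishes in $N$, we can write $w=(xI-\Theta)h+\delta$ with $\delta\in D$. Therefore $M'=(xI-\Theta\mid\beta+w)$ is obtained from $M$ by adding $\delta$ to the last column and performing a column operation. It suffices to prove that $M'$ is flexible.

If $k=1$, then $M'$ is surjective. If $k>1$, the hypothesis $\operatorname{sr}(R)=1$ gives $U\in GL_k(R)$ carrying $\beta+w$ to the first standard basis column. After conjugating $\Theta$ by $U$, we may therefore assume that
$$M'=\begin{pmatrix}x-\Theta_{11}&-\Theta_{12}&1\\ -\Theta_{21}&xI-\Theta_{22}&0\end{pmatrix}.$$
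Column operations turn this into $\operatorname{diag}\bigl(1,(xI-\Theta_{22}\mid-\Theta_{21})\bigr)$, which is flexible by induction and Lemma 4.

Now write $T=P/J$, and represent a given unimodular pair by $(c_1,c_2)\in P^2$ with $c_1$ monic of degree $k\ge1$. Let $\Theta$ be the companion matrix of $c_1$. Invertible row and column operations carry $\operatorname{diag}(I_{k-1},c_1)$ to $xI-\Theta$. They therefore carry $\operatorname{diag}\bigl(I_{k-1},(c_1,c_2)\bigr)$ to a matrix $(xI-\Theta\mid\beta)$. By Lemma 4, the row $(c_1,c_2)$ is flexible.

Taking $D=J$, we see that the given pair lifts to a unimodular pair over $P$. Such a pair is the first row of some $g\in SL_2(P)$, and the given pair is then $e_1g(\theta)$. ∎

**Proposition 6.** *Let $T=R[\theta_1,\dots,\theta_r]$ be an integral $R$-algebra, where $r\ge1$. If $n\ge\operatorname{sr}(R)+r$, then every row in $\operatorname{Um}_n(T)$ is trivial. Moreover, $\operatorname{sr}(T)\le\operatorname{sr}(R)+r$.*

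*Proof.* For each $r$, the second assertion follows from the first by Lemma 1, because quotients of $T$ also have $r$ generators. For $r=1$, the first assertion is given by Lemmas 3 and 5. For $r>1$, we have $n\ge3$, and by induction $\operatorname{sr}(R[\theta_1,\dots,\theta_{r-1}])\le n-1$. Apply Lemma 3 over this subalgebra. ∎

## The main results

The bound in Proposition 6 depends on the number of generators of the algebra. We next show that only the number of generators of its residue fields matters.

**Definition.** Let $S$ be an integral $R$-algebra. Define $w(S/R)$ to be the smallest $r\ge1$ with the following property: for every prime $\mathfrak q$ of $S$, with contraction $\mathfrak p$ in $R$, each finite extension of the residue field $\kappa(\mathfrak p)$ inside $\kappa(\mathfrak q)$ is generated by $r$ elements. If there is no such $r$, then $w(S/R)=\infty$.

This number does not increase when $S$ is replaced by a quotient or, by lying over, by a subalgebra. If all the residue field extensions are separable, then $w(S/R)=1$ by the primitive element theorem.

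**Theorem 7.** *Let $S$ be an integral $R$-algebra. If $n\ge\operatorname{sr}(R)+w(S/R)$, then every row in $\operatorname{Um}_n(S)$ is trivial. Consequently,*
$$\operatorname{sr}(S)\le\operatorname{sr}(R)+w(S/R).$$
*In particular, $\operatorname{sr}(S)\le\operatorname{sr}(R)+1$ if the residue field extensions are separable, as they are when $R$ is a $\mathbb Q$-algebra.*

*Proof.* By Lemma 1, it is enough to prove the first assertion. Put $r=w(S/R)$, and suppose that $c\in\operatorname{Um}_n(S)$ is not trivial. Replace $S$ by the subalgebra generated by the entries of $c$ and the coefficients of a relation $\sum c_ia_i=1$. Then $S$ is a finitely generated $R$-module.

The row $c$ is trivial modulo an ideal $I$ exactly when $cg\equiv e_1\pmod I$ for some $g\in G_n(S)$. If this holds for the union of a chain of ideals, it holds for a member of the chain. By Zorn's lemma, there is an ideal maximal among those modulo which $c$ is not trivial. Factoring it out, we may assume that $S\neq0$ and that

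> $(\ast)$ for each nonzero ideal $I$ of $S$, there is $g\in G_n(S)$ with $cg\equiv e_1\pmod I$.

It follows that $S$ is reduced. Otherwise, $(\ast)$ applied to the nilradical gives a row $cg$ whose first entry is a unit.

Let $\overline R$ be the image of $R$ in $S$, and let $\mathfrak p$ be a minimal prime of $\overline R$. Then $K=\overline R_{\mathfrak p}$ is a field, and $S_{\mathfrak p}$ is a nonzero reduced finite dimensional $K$-algebra. Hence
$$S_{\mathfrak p}=L_1\times\dots\times L_m,$$
where the $L_j$ are residue fields of $S$. Write $L_1=K[\alpha_1,\dots,\alpha_r]$ with all $\alpha_i\ne0$. After multiplying the $\alpha_i$ by elements of $\overline R\setminus\mathfrak p$, we may assume that $(\alpha_i,0,\dots,0)$ is the image of an element $\theta_i\in S$.

Put $T=\overline R[\theta_1,\dots,\theta_r]$. Since $T_{\mathfrak p}$ projects onto $L_1$, we have
$$\theta_1S_{\mathfrak p}=L_1\times0\times\dots\times0=\theta_1T_{\mathfrak p}\subseteq T_{\mathfrak p}.$$
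As $S$ is a finitely generated module, there is $f\in\overline R\setminus\mathfrak p$ such that the ideal $I=f\theta_1S$ lies in $T$. This ideal is nonzero, because its localization is nonzero.

By $(\ast)$, some row $cg$ has all its entries in $T$. It is unimodular over $S$, and hence over $T$ by lying over. By Proposition 6, it is trivial over $T$. Therefore $c$ is trivial over $S$, a contradiction. ∎

For a finitely generated projective $S$-module $Q$, let $E(S\oplus Q)$ be the group generated by the transvections
$$(a,v)\mapsto(a,v+aq),\qquad (a,v)\mapsto(a+\varphi(v),v),$$
where $q\in Q$ and $\varphi\in\operatorname{Hom}_S(Q,S)$. An element of $S\oplus Q$ is *unimodular* if some linear functional sends it to $1$.

To pass from free to projective modules, we combine the maximality argument above with a reduction due to Lindel [14] and to Dhorajia and Keshari [7]. We need one fact about relative elementary groups. For an ideal $I$, let $E_n(S,I)$ be the normal subgroup of $E_n(S)$ generated by the elementary matrices with off-diagonal entry in $I$. Van der Kallen [12, Lemma 2.2] showed that, for $n\ge3$, it is contained in the group generated by two kinds of operations on rows:

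1. adding any multiple of the first entry to another entry;
2. adding to the first entry a multiple of another entry by an element of $I$.

**Theorem 8.** *Let $S$ be an integral $R$-algebra, and let $Q$ be a finitely generated projective $S$-module whose rank at every prime is at least $\operatorname{sr}(R)+w(S/R)-1$.*

(a) *If the rank of $Q$ is also everywhere at least $2$, then $E(S\oplus Q)$ is transitive on the unimodular elements of $S\oplus Q$.*

(b) *If $Q\oplus N\cong Q'\oplus N$ with $N$ finitely generated and projective, then $Q\cong Q'$.*

*In particular, over any commutative ring $R$, finitely generated projective modules of rank at least $\operatorname{sr}(R)$ are cancellative.*

*Proof.* (a) Suppose that a unimodular element $u$ lies outside the orbit of $(1,0)$. Since $Q$ is projective, transvections lift modulo every ideal. As in Theorem 7, Zorn's lemma lets us assume that $S\ne0$ and that $u$ can be moved to $(1,0)$ modulo any nonzero ideal.

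Choose a non-nilpotent $f\in S$ such that $Q_f$ is free, say of rank $m$. After replacing $f$ by a power, we have homomorphisms $\iota:S^m\to Q$ and $\pi:Q\to S^m$ such that $\pi\iota$ and $\iota\pi$ are both multiplication by $f$. We may assume that $u=(a,f^2v)$ with $a\equiv1\pmod{f^2S}$. Define
$$\Phi:S^{m+1}\to S\oplus Q,\qquad \Phi(a',z)=(a',\iota z).$$
Then $u=\Phi(c)$, where $c=(a,f\pi(v))$. So $c$ is unimodular, and $c\equiv e_1\pmod{fS}$.

Consider the subalgebra $D=\{(s,s'):s-s'\in fS\}$ of $S\times S$. It satisfies $w(D/R)\le w(S/R)$. The pair $(c,e_1)$ is a row over $D$, and it is unimodular by lying over. By Theorem 7, there is $(g,g')\in E_{m+1}(D)$ with $c=e_1g$ and $e_1=e_1g'$. The matrices $g$ and $g'$ are products of elementary matrices that are pairwise congruent modulo $fS$. Hence $g'^{-1}g\in E_{m+1}(S,fS)$, and $c=e_1g'^{-1}g$.

Thus $c$ is obtained from $e_1$ by operations of types (1) and (2), with $I=fS$. Under $\Phi$, an operation of type (1) corresponds to a transvection with $q\in\iota(S^m)$. Since $\pi\iota=f$, an operation of type (2) corresponds to a transvection in which $\varphi$ is a multiple of a coordinate of $\pi$. Therefore $u$ lies in the orbit of $\Phi(e_1)=(1,0)$, a contradiction.

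(b) Decomposing $S$ as a finite product, we may assume that $Q$ has constant rank. Adding a complement, we may also assume that $N$ is free. If $Q$ has rank one, take top exterior powers. Otherwise, cancel one copy of $S$ at a time, so that it suffices to consider an isomorphism $S\oplus Q'\to S\oplus Q$. By (a), we may arrange that it sends $(1,0)$ to $(1,0)$. It then induces an isomorphism $Q'\cong Q$. ∎

We turn to lower bounds. In both constructions, the stable rank of the base ring is forced down by adjoining generic solutions of the stable range condition. For a recent use of this device in stable rank one, see [21]. The task is to find an obstruction over $S$ that survives every such step.

**Theorem 9.** *For every $d\ge1$, there are a $\mathbb Q$-algebra $R$ and an element $z\in R$ such that $\operatorname{sr}(R)=d$, while $S=R[\theta]/(\theta^2-z)$ has stable rank $d+1$.*

*Proof.* Begin with $R_0=\mathbb Q[x_1,\dots,x_d,y_1,\dots,y_d,z]$. Given $R_j$ and a unimodular row $(a_1,\dots,a_d,b)$ over it, put
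$$R_{j+1}=R_j[t_1,\dots,t_d,u_1,\dots,u_d]\Big/\Bigl(\sum_i(a_i+t_ib)u_i-1\Bigr).$$
These rings are countable, so we can arrange that the image of each row in each $\operatorname{Um}_{d+1}(R_j)$ is used at some stage. The direct limit $R$ then has $\operatorname{sr}(R)\le d$. By Proposition 6, both assertions will follow once we show that $\operatorname{sr}(S)>d$.

Let $J$ denote the ideal generated by $z-1$ and $\sum x_iy_i-1$, in whichever ring is under discussion. Let $Y_j$ and $W_j$ be the spaces of complex points of $S_j=R_j[\theta]/(\theta^2-z)$ and of $R_j/J$, respectively. Then $Y_0=\mathbb C^{2d+1}$. The space $W_0$ is a smooth quadric, and $x=(x_1,\dots,x_d):W_0\to\mathbb C^d\setminus\{0\}$ is a homotopy equivalence. We use cohomology with rational coefficients.

Suppose that $M$, equal to $Y_j$ or $W_j$, is a connected complex manifold, and let $M'$ be the corresponding space at stage $j+1$. Set
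$$Z=\{(m,t)\in M\times\mathbb C^d: a(m)+t\,b(m)=0\}.$$
Since $a$ and $b$ have no common zero, $Z$ is a closed submanifold of codimension $d$, isomorphic to the subset $\{b\ne0\}$ of $M$. Thus $Z$ is connected or empty. The space $M'$ is a bundle of affine spaces over $(M\times\mathbb C^d)\setminus Z$, so it is again a connected complex manifold. The Gysin sequence gives an exact sequence
$$0\longrightarrow H^{2d-1}(M)\longrightarrow H^{2d-1}(M')\longrightarrow H^0(Z).$$

This has two consequences. First, $H^{2d-1}(W_0)\to H^{2d-1}(W_j)$ is injective for all $j$. Second, let $\sigma$ be the holomorphic involution $\theta\mapsto-\theta$ of $Y_j$. For $M=Y_j$ the sequence is $\sigma$-equivariant, and $\sigma$ acts trivially on $H^0(Z)$. By induction, the $(-1)$-eigenspace in $H^{2d-1}(Y_j)$ is zero, so $\sigma$ acts trivially on this group.

Now consider the row
$$c=\tfrac12(1+\theta)\,x+\tfrac12(1-\theta)\,e_1\in S^d.$$
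Under the isomorphism $S/J\cong R/J\times R/J$ it becomes $(x,e_1)$, so it is unimodular modulo $J$. If $\operatorname{sr}(S)\le d$, then for some $j$ there is $c'\in\operatorname{Um}_d(S_j)$ with $c'\equiv c\pmod J$. This row defines a map $Y_j\to\mathbb C^d\setminus\{0\}$. Let $\eta$ be the pullback of a generator of $H^{2d-1}(\mathbb C^d\setminus\{0\})$.

Setting $\theta=\pm1$ gives embeddings $i_\pm:W_j\to Y_j$ with $i_-=\sigma i_+$. Hence $i_+^*\eta=i_-^*\eta$. But $c'\circ i_+=x$, so $i_+^*\eta\neq0$, whereas $c'\circ i_-$ is constant, so $i_-^*\eta=0$. This contradiction shows that $\operatorname{sr}(S)>d$. ∎

Finally, we show that $w(S/R)$ cannot be replaced by any constant in Theorem 7. We use two theorems on the Milnor K-groups $K^M_*$ of fields.

*Reciprocity* ([3], [18]; see [16, §§1–2] for this generality). Let $F/K$ be a function field in one variable, and let $\xi\in K^M_{m+1}(F)$. Then
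$$\sum_v N_{\kappa(v)/K}(\partial_v\xi)=0\quad\text{in }K_m^M(K),$$
where $v$ runs over the normalized discrete valuations of $F$ that are trivial on $K$. The residue map $\partial_v$ kills symbols all of whose entries are units, and symbols having an entry that is a unit with residue $1$. If $\varpi$ is a uniformizer and the $u_i$ are units, then $\partial_v\{\varpi,u_1,\dots,u_m\}=\{\bar u_1,\dots,\bar u_m\}$.

*The Bloch–Gabber–Kato theorem* ([4, Theorem 2.1]; see also [17, Chapter 9]). For a field $L$ of characteristic $p$, the map
$$K^M_m(L)/p\to\Omega^m_{L/\mathbb F_p},\qquad \{a_1,\dots,a_m\}\mapsto\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_m}{a_m},$$
is a well-defined injective homomorphism.

**Theorem 10.** *Let $p$ be a prime.*

(a) *For each $n\ge1$, there is a module-finite extension $R\subseteq S$ of regular noetherian domains of characteristic $p$, with $S^p\subseteq R$, such that $\operatorname{sr}(R)=1$ and $\operatorname{sr}(S)=n+1$.*

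(b) *There is an extension $R\subseteq S$ of $\mathbb F_p$-algebras, with $S^p\subseteq R$, such that $\operatorname{sr}(R)=1$ and $\operatorname{sr}(S)=\infty$.*

*Here $S^p$ denotes the set of $p$-th powers in $S$.*

*Proof.* (a) Take indeterminates $s=(s_1,\dots,s_n)$, $y=(y_1,\dots,y_n)$ and $t_1,t_2,\dots$. For $j\ge0$, put
$$K_j=\mathbb F_p(s,t_1,\dots,t_j),\qquad A_j=\mathbb F_p(s_1^p,\dots,s_n^p,t_1,\dots,t_j)[y_1^p,\dots,y_n^p].$$
List the pairs of elements of $\bigcup_jA_j$ as $(a_j,b_j)$, $j\ge1$, with each pair occurring infinitely often. Define nonzero elements $f_j\in A_j$ recursively. If $a_j,b_j$ lie in $A_{j-1}$ and generate the unit ideal of $A_{j-1}[(f_1\cdots f_{j-1})^{-1}]$, put $f_j=a_j+t_jb_j$. Otherwise put $f_j=1$. Set
$$R=\bigcup_jA_j[(f_1\cdots f_j)^{-1}],\qquad S=\bigcup_jK_j[y][(f_1\cdots f_j)^{-1}].$$

Each of these rings is a localization of a polynomial ring in $n$ variables over a field. Thus both are regular noetherian domains, and $\operatorname{sr}(S)\le n+1$ by Bass's theorem. Moreover, $S=R[s,y]$ and $S^p\subseteq R$. After multiplication by a unit, any unimodular pair over $R$ occurs as a pair $(a_j,b_j)$ for which $f_j=a_j+t_jb_j$. Hence $\operatorname{sr}(R)=1$.

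We need the following property of the zeros of the $f_j$.

> $(\dagger)$ If $L\supseteq K_N$ is a field and $f_1\cdots f_N$ vanishes at a point $\zeta\in L^n$, then $dt_1\wedge\dots\wedge dt_N=0$ in $\Omega^N_{L/\mathbb F_p}$. Consequently, $\{t_1,\dots,t_N\}\in pK^M_N(L)$.

Indeed, let $j$ be minimal with $f_j(\zeta)=0$. Then $f_j=a_j+t_jb_j$, and $a_j(\zeta)$, $b_j(\zeta)$ are not both zero. Hence $b_j(\zeta)\ne0$, and
$$t_j=-a_j(\zeta)/b_j(\zeta)\in L^p(t_1,\dots,t_{j-1}).$$
So $dt_j$ lies in the span of $dt_1,\dots,dt_{j-1}$. The second assertion of $(\dagger)$ follows from the Bloch–Gabber–Kato theorem.

Now put
$$c=(y_1-s_1,\dots,y_n-s_n),\qquad b=\prod_{i=1}^n y_i(y_i-1).$$
The row $(c,b)$ is unimodular over $K_0[y]$, since $b(s)\ne0$. Suppose that $\operatorname{sr}(S)\le n$. Then for some $N\geq1$, writing $K=K_N$ and $f=f_1\cdots f_N$, there is a row $h$ over $B=K[y][f^{-1}]$ such that $c+bh$ is unimodular over $B$. Since $dt_1\wedge\dots\wedge dt_N\ne0$ over $K$, property $(\dagger)$ shows that $f(s)\ne0$.

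Adjoin another variable $y_0$, and let $C$ be the quotient of $B[y_0]$ by the $n$ entries of $c+y_0bh$. At the point $y_0=0$, $y=s$, these entries and $y_0$ form a regular system of parameters of $B[y_0]$. So the local ring $\mathcal O$ of $C$ at this point is a discrete valuation ring with uniformizer $y_0$ and residue field $K$. Its fraction field $F$ is a function field in one variable over $K$.

None of $y_0,\dots,y_n$ equals $0$ or $1$ in $F$. We may therefore put $x_i=y_i/(y_i-1)$ for $0\le i\le n$, and
$$\xi=\{x_0,x_1,\dots,x_n,t_1,\dots,t_N\}\in K^M_{n+N+1}(F).$$
We compute $\partial_v\xi$ modulo $p$ for each valuation $v$ in the reciprocity law. A bar denotes the image in $\kappa(v)$.

*Case 1: $v(y_i)<0$ for some $i\ge 0$.* Then $x_i$ is a unit with residue $1$, so $\partial_v\xi=0$.

*Case 2: all $v(y_i)\ge0$, and $\bar f=0$.* By $(\dagger)$, the residue
$$\partial_v\xi=\partial_v\{x_0,\dots,x_n\}\cdot\{t_1,\dots,t_N\}$$
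is divisible by $p$.

*Case 3: all $v(y_i)\ge0$, and $\bar f\neq0$.* Then $C$ maps into the valuation ring of $v$, and $\bar c+\bar y_0\bar b\,\bar h=0$. Since $(c,b)$ is unimodular, $\bar b\ne0$, so $x_1,\dots,x_n$ are units. Since $c+bh$ is unimodular, $\bar y_0\ne1$. If also $\bar y_0\neq0$, then all entries of $\xi$ are units, and $\partial_v\xi=0$. If $\bar y_0=0$, then $\bar y=s$. The valuation ring of $v$ then dominates $\mathcal O$, and therefore equals $\mathcal O$. For this single valuation, $\kappa(v)=K$ and
$$\partial_v\xi=\Bigl\{\frac{s_1}{s_1-1},\dots,\frac{s_n}{s_n-1},t_1,\dots,t_N\Bigr\}.$$

By reciprocity, this last symbol is divisible by $p$ in $K^M_{n+N}(K)$. However, its entries are algebraically independent generators of $K$ over $\mathbb F_p$, so its image in $\Omega^{n+N}_{K/\mathbb F_p}$ is nonzero. This contradiction proves that $\operatorname{sr}(S)=n+1$.

(b) Let $R^{(n)}\subseteq S^{(n)}$ be the extension in (a). Let $R\subseteq\prod_nR^{(n)}$ and $S\subseteq\prod_nS^{(n)}$ consist of the sequences that are eventually equal to a constant in $\mathbb F_p$. Then $S^p\subseteq R\subseteq S$. The ring $R$ is a directed union of finite products of rings of stable rank one, so $\operatorname{sr}(R)=1$. Each $S^{(n)}$ is a direct factor of $S$, so $\operatorname{sr}(S)=\infty$. ∎

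In Theorem 10(a), the residue field extensions are purely inseparable of degree at most $p^{2n}$, so $w(S/R)\le2n$. Thus, among extensions with $\operatorname{sr}(R)=1$ and $w(S/R)\le r$, the largest value of $\operatorname{sr}(S)$ lies between $\lfloor r/2\rfloor+1$ and $r+1$. The linear dependence on $w(S/R)$ in Theorem 7 is therefore necessary. We have not determined the exact maximum for $r\ge2$.
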